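\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mls}{\mathscr}
\newcommand{\Hbar}{\overline{\mls H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The stronger derived Torelli theorem]{A short proof of the stronger derived Torelli theorem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieblich and Olsson proved that a strongly filtered derived equivalence of K3 surfaces acts on cohomology as an isomorphism of the surfaces does. We give a short proof, valid in every characteristic, which uses no Torelli theorem, no case of the Tate conjecture, and no moduli spaces. We deform one surface, together with a Brauer class, so that only sheaves of finite support survive. This shows that the kernel has the class of a sheaf, and the support of that sheaf contains the graph of the isomorphism.
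\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pg}
Fix an algebraically closed field $k$, two K3 surfaces $X$ and $Y$ over $k$, and a complex $P\in D(X\times Y)$ whose Fourier-Mukai transform
$$
\Phi_P:D(X)\rightarrow D(Y)
$$
is an equivalence of bounded derived categories. Passing to Mukai vectors gives an isometry $\Phi_P^N:N(X)\rightarrow N(Y)$, where
$$
N(X)=\Z\oplus \Pic(X)\oplus \Z
$$
is the group of cycles modulo numerical equivalence, graded by codimension. In the terminology of Lieblich and Olsson \cite[2.1]{LO2}, the equivalence is \emph{filtered} if $\Phi_P^N$ respects the filtration by codimension. It is \emph{strongly filtered} if in addition $\Phi_P^N(1,0,0)=(1,0,0)$ and the ample cone of $X$ is carried to the ample cone of $Y$ or to its negative.

Our aim is to give a simple proof of the following theorem. It is due to Lieblich and Olsson when the characteristic is not $2$ \cite[Theorem 1.2 and \S 9]{LO2}.
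\end{pg}

\begin{thm}\label{T:main}
Suppose that $\Phi_P$ is strongly filtered. Then there is an isomorphism $\sigma:X\rightarrow Y$ which induces the same maps as $\Phi_P$ on the \'etale realizations of the Mukai motive, on the crystalline realization if $k$ has positive characteristic, and on the de Rham realization if $k$ has characteristic $0$.
\end{thm}

Along the way we also recover their earlier result.

\begin{thm}[{\cite[6.1]{LO1}}]\label{T:filtered}
If $\Phi_P$ is filtered, then $X\simeq Y$.
\end{thm}

The proof of Theorem \ref{T:main} in \cite{LO2} moves $(X,Y,P)$ in a moduli stack to the supersingular locus, where Ogus' crystalline Torelli theorem and the Tate conjecture apply. The shortest other route known to us is the method of \cite[\S 6]{LO1} (see \cite{Bragg, BY} for its use with twisted surfaces). There one lifts $(X,Y,P)$ to characteristic $0$, applies the global Torelli theorem, and specializes by the theorem of Matsusaka and Mumford. To rule out the negative of the ample cone, this route also needs the orientation theorem of Huybrechts, Macr\`\i, and Stellari \cite{HMS}. We use none of these results. Instead we deduce both theorems, by intersection theory on $X$ and $Y$, from the following.

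\begin{thm}\label{T:sheaf}
If $\Phi_P^N(0,0,1)=(0,0,1)$, then the class of $P$ in $K_0(X\times Y)$ is the class of a coherent sheaf.
\end{thm}

The idea is as follows. After some preliminaries in Section \ref{S:filtered}, we construct in Section \ref{S:generic} a formal deformation of $Y$ with a Brauer class for which every flat twisted sheaf has finite support. On such a deformation a simple complex with no negative self-extensions has, up to torsion, only one cohomology sheaf. In Section \ref{S:kernel} we show that $P$ deforms along with $Y$, locally over $X$. Specializing back, in Section \ref{S:specialization}, gives Theorem \ref{T:sheaf}. In Section \ref{S:proof} we find the graph of $\sigma$ in the support of the sheaf.

\begin{rem}
Apart from textbook material, we quote two results, both from infinitesimal deformation theory. One is Deligne's description of the deformations of a K3 surface with a line bundle (see \ref{P:deligne}). The other is the obstruction theory of perfect complexes, with its compatibility with traces (see \ref{P:obstruction}).
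\end{rem}

\begin{pg}
(Sources of the ideas) The closest earlier work is \cite{HMS}. There, over $\mathbb C$, a kernel is deformed along a formal twistor family, turned into a sheaf on the general fiber, and specialized in $K$-theory. Huybrechts \cite{HChow} then found a graph in the support of the resulting sheaf. We owe the overall plan to these papers. In their setting the structure sheaf survives as a spherical object, and stability conditions on the general fiber are used to deal with it. That Brauer classes can remove spherical objects is exploited in \cite{HMSgeneric, Reinecke}. Deforming a kernel by treating it as a family of complexes with trivial determinant comes from \cite[\S\S 5--6]{LO1} and \cite[\S 4]{Reinecke}. The positivity argument in \ref{P:end} goes back to Burns and Rapoport \cite{BR}.

The simplification here has two sources. We use a formal Brauer class of infinite order, which leaves nothing but points. And we deform the kernel only locally over $X$, so that no matching deformation of $X$ has to be constructed.
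\end{pg}

\section{Filtered equivalences}\label{S:filtered}

\begin{pg}\label{P:basic}
We use the following standard properties of a K3 surface $X$ (see \cite{HK3}). The second Betti number is $22$, and $\Pic(X)$ is an even lattice of signature $(1,\rho-1)$, where $\rho$ is its rank. Since $H^1(X,\mls O_X)=0$, we have $\Pic(T\times X)=\Pic(T)\times \Pic(X)$ for every variety $T$. A birational map between K3 surfaces is an isomorphism.

We also note that on a smooth projective variety, a coherent sheaf of rank $0$ with trivial determinant has support of codimension at least $2$. Indeed, the determinant is $\mls O(D)$, where the effective divisor $D$ is the codimension $1$ part of the support, counted with multiplicities.
\end{pg}

\begin{pg}\label{P:realization}
Let $H^*$ be one of the cohomology theories in Theorem \ref{T:main}. The integral cohomology of a K3 surface is torsion free, so we may and do take coefficients in a field of characteristic $0$. Up to Tate twists, which we suppress, the realization of the Mukai motive of $X$ is $H^0(X)\oplus H^2(X)\oplus H^4(X)$ with the pairing
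$$
\langle (r,a,s),(r',a',s')\rangle=a\cdot a'-rs'-r's.
$$
The map $\Phi_P^H:H^*(X)\rightarrow H^*(Y)$ induced by $\Phi_P$ is the action of the correspondence
$$
v(P)=\ch(P)\sqrt{\mathrm{td}_{X\times Y}}.
$$
The inverse of $\Phi_P$ has kernel $P^\vee[2]$. It follows formally from this and Grothendieck-Riemann-Roch that $\Phi_P^H$ is a bijective isometry extending $\Phi_P^N$ (see \cite[Chapter 5]{HFM} and \cite[\S 2]{LO1}).
\end{pg}

\begin{pg}\label{P:standing}
A filtered equivalence takes $(0,0,1)$ to $\pm(0,0,1)$, and replacing $P$ by $P[1]$ changes the sign. For a strongly filtered equivalence the sign is $+$, as one sees by pairing with $(1,0,0)$. So for all three theorems we may assume that
\begin{equation}\label{E:point}
\Phi_P^N(0,0,1)=(0,0,1),
\end{equation}
and we do so for the rest of the paper. Being an isometry, $\Phi_P^N$ then preserves the rank $r=-\langle -,(0,0,1)\rangle$. Hence it is filtered, and its graded pieces are the identity of $\Z$, an isometry
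$$
\phi:\Pic(X)\xrightarrow{\ \sim\ }\Pic(Y),
$$
and the identity of $\Z$.

All restrictions of complexes are taken in the derived sense. For $x\in X(k)$ we write $P_x=P|_{x\times Y}=\Phi_P(\mls O_x)$. By \eqref{E:point} we have $\chi(Y,P_x)=1$. The groups
\begin{equation}\label{E:ext}
\Ext^q_Y(P_x,P_x)\simeq \Ext^q_X(\mls O_x,\mls O_x)
\end{equation}
have dimensions $1,2,1$ for $q=0,1,2$, and vanish for other $q$.
\end{pg}

\begin{lem}\label{L:det}
The complex $P$ has rank $0$ and trivial determinant.
\end{lem}

\begin{proof}
For closed points $x$ and $y$, both $P_x$ and $(P|_{X\times y})^\vee[2]=\Phi_P^{-1}(\mls O_y)$ have Mukai vector $(0,0,1)$. Now use $\Pic(X\times Y)=\Pic(X)\times \Pic(Y)$.
\end{proof}

\begin{pg}\label{P:KS}
Let $U\subset X$ be an affine open, and let $U^{(1)}$ be the first order neighborhood of the diagonal in $U\times U$. The two pullbacks of $P$ to $U^{(1)}\times Y$ are deformations of $P|_{U\times Y}$, so they differ by a class in $\Ext^1_{U\times Y}(P,P\otimes \Omega^1_U)$. Contracting this class with vector fields gives the Kodaira-Spencer map
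$$
\kappa:\Gamma(U,T_X)\rightarrow \Ext^1_{U\times Y}(P,P).
$$
\end{pg}

\begin{lem}\label{L:KS}
The map $\kappa$ is bijective, and so is
$$
\tr:\Ext^2_{U\times Y}(P,P)\rightarrow H^2(U\times Y,\mls O).
$$
\end{lem}

\begin{proof}
The perfect complex $R\mathrm{pr}_{1*}R\mls Hom(P,P)$ on $X$ has fiber $\RHom(P_x,P_x)$ at $x$. Since $X$ is reduced and the dimensions in \eqref{E:ext} are constant, its cohomology sheaves are locally free and commute with base change. We may therefore check both claims on the fiber at each $x\in U(k)$.

A nonzero tangent vector at $x$ defines a subscheme $\xi\subset X$ of length $2$. The functor $\Phi_P$ takes the extension $\mls O_x\rightarrow \mls O_\xi\rightarrow \mls O_x$ to the triangle classifying the first order deformation $P|_{\xi\times Y}$ of $P_x$. So the fiber of $\kappa$ is, up to sign, the isomorphism \eqref{E:ext} for $q=1$. The fiber of $\tr$ is Serre dual to the isomorphism $k\rightarrow \Ext^0(P_x,P_x)$.
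\end{proof}

\section{Generic twisted deformations}\label{S:generic}

\begin{pg}
Let $R$ be a complete discrete valuation ring with residue field $k$, uniformizer $\pi$, and fraction field $K$. For a formal scheme $\mls Z$ over $R$ we write $Z_n$ for its reduction modulo $\pi^{n+1}$.

By a \emph{twisted deformation} of $Y$ over $R$ we mean a pair $(\mls Y,\beta)$, where $\mls Y$ is a smooth formal $R$-scheme with $Y_0=Y$, and $\beta=(\beta_{ijl})$ is a \v Cech $2$-cocycle with values in $1+\pi\mls O_{\mls Y}$ on a finite affine open cover $\{V_i\}$ of $Y$. A \emph{twisted sheaf} is a collection of $\mls O_{\mls Y}$-modules on the $V_i$, with gluing isomorphisms whose composite around each triple overlap is multiplication by $\beta_{ijl}$. Pulling back the cover and the cocycle, we get twisted sheaves on any scheme or formal scheme over $\mls Y$. Coherent twisted sheaves and perfect twisted complexes are defined by the usual local conditions. Since $\beta\equiv 1$ modulo $\pi$, a twisted sheaf killed by $\pi$ is an ordinary sheaf.

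If $\mls E$ is a perfect twisted complex of rank $r$, then $R\mls Hom(\mls E,\mls E)$ is untwisted, and $\det(\mls E)$ is an invertible sheaf twisted by $\beta^r$. In particular the class of $\beta^r$ in $H^2(Y,\mls O_{\mls Y}^*)$ is trivial. If $r=0$, then $\det(\mls E)$ is an ordinary line bundle.
\end{pg}

\begin{pg}\label{P:generic}
We call $(\mls Y,\beta)$ \emph{generic} if every coherent twisted sheaf on $\mls Y$ without $\pi$-torsion is supported at finitely many closed points of $Y$. This property is preserved by a finite extension $R\subset R'$ of discrete valuation rings, because a coherent twisted sheaf on $\mls Y_{R'}$ is also one on $\mls Y$.
\end{pg}

\begin{pg}\label{P:deligne}
Take $R=W(k)$ if $k$ has positive characteristic, and $R=k[[\pi]]$ otherwise. The universal formal deformation of $Y$ over $R$ has base $\Spf R[[t_1,\dots,t_{20}]]$. For each nontrivial $L\in \Pic(Y)$, the locus over which $L$ extends is defined by a single \emph{nonzero} power series $f_L$. In positive characteristic this is \cite[1.2, 1.5, 1.6]{Deligne}. In characteristic $0$ it is classical: $f_L$ has nonzero linear term, since $c_1(L)\in H^1(Y,\Omega^1_Y)$ is nonzero and so pairs nontrivially with $H^1(Y,T_Y)$.
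\end{pg}

\begin{prop}\label{P:exists}
Over this ring $R$ there is a generic twisted deformation of $Y$.
\end{prop}

\begin{proof}
The zero set of each $f_L$ in the complete metric space $(\pi R)^{20}$ is closed with empty interior, and $\Pic(Y)$ is countable. By Baire's theorem some point avoids all these sets. It defines a deformation $\mls Y$ to which no nontrivial line bundle on $Y$ extends.

The map $f\mapsto \exp(\pi^2f)$ gives an exact sequence of Zariski sheaves
$$
0\rightarrow \mls O_{\mls Y}\rightarrow \mls O_{\mls Y}^*\rightarrow \mls O_{Y_1}^*\rightarrow 1
$$
(the factor $\pi^2$ makes this valid also for residue characteristic $2$), and hence an exact sequence
$$
\Pic(Y_1)\rightarrow H^2(Y,\mls O_{\mls Y})\rightarrow H^2(Y,\mls O_{\mls Y}^*).
$$
Since $H^1(Y,\mls O_Y)=0$, the first group embeds in $\Pic(Y)$ and so is countable. The second is isomorphic to $R$, which is uncountable and torsion free. Therefore some element of the second group has image of infinite order in the third. Represent it by a \v Cech cocycle $b$ on a finite affine cover, and put $\beta=\exp(\pi^2b)$.

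Let $\mls F$ be a coherent twisted sheaf without $\pi$-torsion. It is perfect, as $\mls Y$ is regular, and its derived restriction to $Y$ is the sheaf $F=\mls F/\pi\mls F$. The class of $\beta$ has infinite order, so the rank is $0$. Then $\det(\mls F)$ is a line bundle extending $\det(F)$, so $\det(F)$ is trivial. By \ref{P:basic} the support of $F$ is finite, and by Nakayama's lemma it equals the support of $\mls F$.
\end{proof}

\section{Deformations of the kernel}\label{S:kernel}

\begin{pg}
Fix $(\mls Y,\beta)$ as in Proposition \ref{P:exists}, and let $\mls X$ be any smooth formal lifting of $X$ to $R$. Let $U\subset X$ be an affine open, and let $\mls U\subset \mls X$ be the corresponding open formal subscheme. Products of liftings are taken over $R$.

A \emph{lifting of $P$ over $U$} is a sequence of perfect twisted complexes $P_n$ on $U_n\times Y_n$, with $P_0=P|_{U\times Y}$, together with isomorphisms $P_{n+1}|_{U_n\times Y_n}\simeq P_n$.
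\end{pg}

\begin{pg}\label{P:obstruction}
We need the following general facts \cite[1.3 and Theorem 1.6 (i)]{LO3}. Let $\mls O'\rightarrow \mls O$ be a surjection of sheaves of rings on a site with square-zero kernel $I$, and let $E$ be a perfect complex of $\mls O$-modules.
\begin{enumerate}
\item[(a)] There is a class $\omega(E)\in \Ext^2(E,E\otimes^{\mathbb L}I)$ which vanishes if and only if $E$ deforms to a perfect complex over $\mls O'$. Its trace in $H^2(I)$ is $\omega(\det E)$.
\item[(b)] If $\omega(E)=0$, the isomorphism classes of deformations form a torsor under $\Ext^1(E,E\otimes^{\mathbb L}I)$.
\end{enumerate}
These apply to twisted complexes, which are complexes of weight $1$ on the $\mathbb G_m$-gerbe defined by $\beta$ \cite[\S 2.1]{Lieblich}. For the thickening $U_n\times Y_n\subset U_{n+1}\times Y_{n+1}$ we have $I\simeq \mls O_{U\times Y}$. So for $E=P_n$ the groups in question are $\Ext^q_{U\times Y}(P,P)$, and the trace is that of Lemma \ref{L:KS}.
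\end{pg}

\begin{prop}\label{P:lift}
{\rm (i)} There exists a lifting of $P$ over $U$.

{\rm (ii)} If $(P_n)$ and $(P_n')$ are two liftings, there is an $R$-automorphism $g$ of $\mls U$, reducing to the identity of $U$, and a compatible system of isomorphisms $(g\times \mathrm{id})^*P_n\simeq P'_n$ which is the identity for $n=0$.
\end{prop}

\begin{proof}
(i) Suppose $P_n$ has been constructed. By Lemma \ref{L:det} its determinant is an ordinary line bundle which is trivial on $U\times Y$. As $H^1(U\times Y,\mls O)=0$, this line bundle is trivial, and in particular it deforms. Thus $\tr \omega(P_n)=0$, and $\omega(P_n)=0$ by Lemma \ref{L:KS}.

(ii) A vector field $\theta$ on $U$ defines an automorphism $g_\theta$ of $U_{n+1}$ by $f\mapsto f+\pi^{n+1}\theta(f)$. Pullback by $g_\theta\times \mathrm{id}$ acts on the torsor of deformations of $P'_n$ as translation by $\kappa(\theta)$. Indeed, $(\mathrm{id},g_\theta)$ maps $U_{n+1}$ to the first order neighborhood of its diagonal, the induced map on square-zero ideals is contraction with $\pi^{n+1}\theta$, and the difference class of two deformations commutes with pullback.

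Now suppose that $g$ and the isomorphisms have been constructed up to level $n$. Since $U_{n+1}$ is smooth and affine, $g$ extends to an automorphism $\tilde g$ of $U_{n+1}$. Then $(\tilde g\times \mathrm{id})^*P_{n+1}$ and $P'_{n+1}$ are two deformations of $P_n'$. By Lemma \ref{L:KS} they differ by $\kappa(\theta)$ for some $\theta$. After replacing $\tilde g$ by $\tilde g\circ g_\theta$ they are isomorphic as deformations of $P'_n$, which completes the induction.
\end{proof}

\begin{pg}\label{P:limit}
Given a lifting $(P_n)$, let $\mls P=R\varprojlim P_n$, formed in the derived category of twisted sheaves on $\mls U\times \mls Y$. Then $\mls P$ is perfect and restricts to $P_n$ on $U_n\times Y_n$. This is a local assertion, in which the twisting plays no role. Locally the $P_n$ can be represented by bounded complexes of finite free modules, each the reduction of the next, and $\mls P$ is their termwise limit (compare \cite[Tag 0CQG]{Stacks}). An isomorphism of liftings extends to an isomorphism of the limits, compatible with the projections to $P_0$.
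\end{pg}

\section{Specialization}\label{S:specialization}

\begin{pg}\label{P:bockstein}
Let $\mls G$ be a perfect twisted complex on $\mls Y$ or on $\mls U\times \mls Y$, with restriction $G$ to the closed fiber. Write $\mls H^i=\mls H^i(\mls G)$, and let $\Hbar^i(\mls G)$ be the quotient of $\mls H^i$ by its $\pi$-power torsion. The long exact sequence
$$
\cdots\rightarrow \mls H^i\xrightarrow{\ \pi\ }\mls H^i\xrightarrow{\ \epsilon\ }\mls H^i(G)\xrightarrow{\ \delta\ }\mls H^{i+1}\rightarrow\cdots
$$
is an exact couple. Its spectral sequence, the \emph{Bockstein spectral sequence}, has terms and differentials
$$
E_r^i=\frac{\delta^{-1}(\pi^{r-1}\mls H^{i+1})}{\epsilon(\ker(\pi^{r-1}|\mls H^i))},\qquad d_r=\epsilon\,\pi^{1-r}\delta:E_r^i\rightarrow E_r^{i+1}.
$$
Each $(E_r,d_r)$ is a bounded complex of ordinary coherent sheaves on the closed fiber, with cohomology $E_{r+1}$, and $E_1^i=\mls H^i(G)$. As soon as $\pi^{r-1}$ kills the torsion of all the $\mls H^i$, the term $E_r^i$ is equal to
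$$
E_\infty^i=\Hbar^i(\mls G)/\pi\Hbar^i(\mls G).
$$
Taking cohomology does not change an alternating sum, so in the Grothendieck group of coherent sheaves we have
\begin{equation}\label{E:class}
[G]=\sum_i(-1)^i[E^i_\infty].
\end{equation}
\end{pg}

In the next two lemmas $R$ may be replaced by a finite extension, as we use only that $(\mls Y,\beta)$ is generic (see \ref{P:generic}).

\begin{lem}\label{L:point}
Let $\mls E$ be a perfect twisted complex on $\mls Y$ whose restriction to $Y$ is $P_x$ for some $x\in X(k)$. Then $\Hbar^i(\mls E)=0$ for all odd $i$.
\end{lem}

\begin{proof}
Every $\Hbar^i(\mls E)$ has finite support, so \eqref{E:class} gives
$$
\sum_i(-1)^i\,\mathrm{length}\bigl(\Hbar^i(\mls E)/\pi\Hbar^i(\mls E)\bigr)=\chi(Y,P_x)=1.
$$
It therefore suffices to show that $\Hbar^i(\mls E)\neq 0$ for at most one $i$.

Let $\mls K=R\mls Hom(\mls E,\mls E)$. The $R$-module $H^q(Y,\mls K)$ is finitely generated \cite[III, 3.4.2]{EGA}, and its reduction modulo $\pi$ embeds in $\Ext^q(P_x,P_x)$. By \eqref{E:ext}, the vector space $H^q(Y,\mls K)\otimes_RK$ is zero for $q<0$ and has dimension at most $1$ for $q=0$.

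For $y\in Y$ consider the complex $M_y=\mls E_y[1/\pi]$ over the ring $A_y=\mls O_{\mls Y,y}[1/\pi]$. Its cohomology modules are $\Hbar^i(\mls E)_y[1/\pi]$. They vanish for $y$ outside a finite set of closed points. They have finite length, because the stalk $\Hbar^i(\mls E)_y$ has finite length modulo $\pi$ and hence has dimension at most $1$. In particular $\mls K\otimes_RK$ is supported at finitely many closed points, and its cohomology is the sum of the cohomologies of its stalks. Decomposing further over the maximal ideals $\mathfrak m$ of $A_y$, we find
$$
H^q(Y,\mls K)\otimes_RK=\bigoplus_{y,\mathfrak m}\Ext^q_{A_{y,\mathfrak m}}(M_{y,\mathfrak m},M_{y,\mathfrak m}).
$$
Taking $q=0$ shows that only one of the complexes $M_{y,\mathfrak m}$ is nonzero. Call it $M$, and let $a\leq b$ be the lowest and highest degrees in which it has cohomology. Between two nonzero modules of finite length over a local ring there is a nonzero map, factoring through the residue field. We thus get a morphism
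$$
M\rightarrow H^b(M)[-b]\rightarrow H^a(M)[-b]\rightarrow M[a-b]
$$
which is nonzero on $H^b$. As $M$ has no negative self-extensions, $a=b$.
\end{proof}

\begin{lem}\label{L:odd}
Let $\mls P$ be a perfect twisted complex on $\mls U\times \mls Y$ whose restriction to $U\times Y$ is $P|_{U\times Y}$. Then $\Hbar^i(\mls P)=0$ for all odd $i$.
\end{lem}

\begin{proof}
Suppose $\Hbar^i(\mls P)\neq 0$. Then on some small affine open $\Spf A$ the complex $\mls P$ is given by a perfect complex $M$ of $A$-modules with $H^i(M)[1/\pi]\neq 0$. Choose a maximal ideal $\mathfrak m$ of $A[1/\pi]$ with $H^i(M)_{\mathfrak m}\neq 0$. By the Nullstellensatz for affinoid algebras \cite[\S\S 2.2 and 8.3]{Bosch}, its residue field is finite over $K$, and $A$ maps into the valuation ring of that field. After a finite extension of $R$ we may therefore assume that $\mathfrak m$ comes from an $R$-point $(\tilde x,\tilde y)$ of $\mls U\times \mls Y$. Shrinking $\Spf A$ around this point, we may also assume that $\tilde x\times \mls Y$ is cut out by a regular sequence $s_1,s_2\in A$.

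Let $\mls E=\mls P|_{\tilde x\times \mls Y}$. On $\Spf A$ it is obtained from $M$ by taking the cone of $s_1$ and then the cone of $s_2$. For any complex $C$ and scalar $s$, the module $H^i(C)/sH^i(C)$ embeds in $H^i$ of the cone of $s:C\rightarrow C$. Since $s_1,s_2\in \mathfrak m$, two applications of Nakayama's lemma show that $\mls H^i(\mls E)$ is nonzero at $\mathfrak m$. As $\pi\notin\mathfrak m$, it follows that $\Hbar^i(\mls E)\neq 0$. So $i$ is even by Lemma \ref{L:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sheaf}]
For each affine open $U\subset X$, Proposition \ref{P:lift} (i) and \ref{P:limit} provide a complex $\mls P$, and hence a Bockstein spectral sequence starting from $\mls H^*(P)|_{U\times Y}$. Its terms, viewed as subquotients of $\mls H^*(P)|_{U\times Y}$, and its differentials do not depend on the lifting. Indeed, the automorphism $g\times \mathrm{id}$ in Proposition \ref{P:lift} (ii) fixes $\pi$ and $\beta$ and is the identity on the closed fiber. So the exact couples of two liftings are related by an additive isomorphism which is the identity on $\mls H^*(P)|_{U\times Y}$.

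The construction commutes with shrinking $U$, and intersections of affine opens of $X$ are affine. The spectral sequences therefore glue to a spectral sequence of coherent sheaves on $X\times Y$ with $E_1^i=\mls H^i(P)$. It degenerates after finitely many steps, since finitely many $U$ cover $X$. By Lemma \ref{L:odd} we have $E_\infty^i=0$ for odd $i$. Hence
\[
[P]=\sum_i(-1)^i[E_\infty^i]=\Bigl[\,\bigoplus_{i\text{ even}}E^i_\infty\Bigr].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{pg}\label{P:cycle}
By Theorem \ref{T:sheaf} there is a coherent sheaf $F$ on $X\times Y$ with $[F]=[P]$. By Lemma \ref{L:det} and \ref{P:basic} its support has dimension at most $2$. Let $Z$ be the effective cycle formed by the $2$-dimensional components of the support, with their multiplicities in $F$. Then
$$
v(P)=Z+(\text{terms of codimension at least }3).
$$
Thus $\Phi_P^H$ respects the filtration by degree, and the associated graded map is the action $Z_*$ of the correspondence $Z$. By \ref{P:realization} and \ref{P:standing}, the map $Z_*:H^2(X)\rightarrow H^2(Y)$ is bijective and extends $\phi$, and $Z_*$ is the identity on $H^0$ and $H^4$. The last statement says that $Z$ has degree $1$ over $Y$ and over $X$.
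\end{pg}

\begin{lem}\label{L:dominant}
Some component of $Z$ dominates both $X$ and $Y$.
\end{lem}

\begin{proof}
Let $S\subset X\times Y$ be an integral surface which does not dominate $X$. If $S=x\times Y$, it acts by zero on $H^2$. Otherwise its image in $X$ is a curve $C$, and $S$ is the birational image of a divisor on $\widetilde C\times Y$, where $\widetilde C$ is the normalization of $C$. By \ref{P:basic} this divisor is linearly equivalent to $\widetilde C\times D+z\times Y$ for divisors $D$ on $Y$ and $z$ on $\widetilde C$. So $S$ acts on $H^2$ by $a\mapsto (a\cdot C)D$. By symmetry, a surface which does not dominate $Y$ acts by a formula of the same shape.

If the lemma is false, there are therefore $C_j\in \Pic(X)$ and $D_j\in \Pic(Y)$ such that
$$
Z_*(a)=\sum_j(a\cdot C_j)D_j\qquad\text{for all } a\in H^2(X).
$$
Since $Z_*$ is surjective, $\Pic(Y)$ has rank $22$, and hence so does $\Pic(X)$. The formula also shows that $\phi\otimes\Q$ maps the dual lattice of $\Pic(X)$ into $\Pic(Y)=\phi(\Pic(X))$. So $\Pic(X)$ is an even unimodular lattice of signature $(1,21)$. This is impossible, since the signature $(m,n)$ of an even unimodular lattice satisfies $m\equiv n \pmod 8$ \cite[Chapter V, \S 2]{Serre}.
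\end{proof}

\begin{pg}
Let $\Gamma$ be a component as in Lemma \ref{L:dominant}. Since $Z$ is effective of degree $1$ over each factor, $\Gamma$ has multiplicity $1$ and maps birationally to both $X$ and $Y$. By \ref{P:basic} it is the graph of an isomorphism $\sigma:X\rightarrow Y$. This proves Theorem \ref{T:filtered}.

The other components of $Z$ dominate neither factor. Hence
\begin{equation}\label{E:Z}
Z=\Gamma+\sum_jC_j\times D_j
\end{equation}
for integral curves $C_j\subset X$ and $D_j\subset Y$, with repetitions allowed.
\end{pg}

\begin{pg}\label{P:end}
Now assume that $\Phi_P$ is strongly filtered, and let $h$ be an ample class on $X$. By \eqref{E:Z} we have
$$
\phi(h)=\sigma_*h+D,\qquad\text{where } D=\sum_j(h\cdot C_j)D_j
$$
is effective. Then $\phi(h)\cdot\sigma_*h>0$, so $-\phi(h)$ is not ample, and therefore $\phi(h)$ is ample. Both $\phi$ and $\sigma_*$ are isometries, so
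$$
0=\phi(h)^2-(\sigma_*h)^2=(\phi(h)+\sigma_*h)\cdot D.
$$
As $\phi(h)+\sigma_*h$ is ample, the effective divisor $D$ is zero. Each $h\cdot C_j$ is positive, so the sum in \eqref{E:Z} is empty and $Z=\Gamma$.

Finally, in every realization the isometry $\Phi_P^H$ takes $(1,0,0)$ to $(1,0,0)$ and $(0,0,1)$ to $(0,0,1)$. So it also takes the orthogonal complement $H^2(X)$ of these two vectors to $H^2(Y)$. It is thus equal to its associated graded map, and by \ref{P:cycle}
$$
\Phi_P^H=Z_*=\sigma_*.
$$
The cycle $Z$, and with it $\sigma$, was defined without reference to the cohomology theory. This proves Theorem \ref{T:main}. \qed
\end{pg}

\begin{rem}
The argument gives a little more than was claimed. For a strongly filtered equivalence, the ample cone always goes to the ample cone, and $\ch_2(P)$ equals the class of the graph of $\sigma$ already in the Chow group $\mathrm{CH}^2(X\times Y)_\Q$.
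\end{rem}

\end{document}
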